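\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Kk}{\mathbb{K}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\PR}{\mathsf{P}}
\newcommand{\EXIT}{\mathsf{exit}}
\newcommand{\VAL}{\mathsf{val}}
\newcommand{\hW}{\widehat{W}}

\title{Reachability Games on One-Clock\\ Stochastic Timed Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In a stochastic timed game the delays and edges of a timed automaton
are chosen by two players, Max and Min, and by chance, which draws its
delays from uniform or exponential laws. Max tries to reach a target and
Min tries to prevent this. We analyse the games with one clock by means
of finite games played at the boundaries of clock regions. The
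qualitative problems, which ask for probability one or for positive
probability, are shown to be PTIME-complete. This extends a theorem of
Bouyer and Forejt from one player to two, and it proves a conjecture of
Akshay et al. We also show that the games are determined and that their
values can be computed to any precision. Neither result restricts the
cycles or the resets of the automaton.
\end{abstract}

\section{Introduction}

The timing of a real-time system is often decided by three parties. In a
communication protocol, for example, the sender decides when to
retransmit, an attacker decides when to interfere, and the latency of the
channel is random. Timed automata~\cite{AD94} describe the timing
constraints of such systems, and the \emph{stochastic timed games} of
Bouyer and Forejt~\cite{BF09} add the three parties. A designer wants to
know whether the system can complete its task almost surely and, if it
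cannot, what probability it can guarantee. We study both questions for
games with a single clock.

\noindent{\bf Related Work.}
Bouyer and Forejt~\cite{BF09} proved that quantitative reachability is
undecidable for games with three clocks. They also proved that
qualitative reachability is decidable for one-clock games with \emph{one}
player and chance. Akshay et al.~\cite{ABKMT16} refined the
undecidability results, and solved the quantitative problem exactly for a
class of \emph{initialised} one-clock games, whose cycles are subject to
a reset condition. They left the qualitative problem for two players and
one clock open, and conjectured that it is decidable. One-clock models
without players are well understood: almost-sure properties are
decidable~\cite{BBBBG08} and probabilities can be
approximated~\cite{BBBC18}. Bertrand, Brihaye and Genest~\cite{BBG14}
decided whether the value is~$1$ in a one-player, one-clock model. Their
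refinement of the corner-point abstraction~\cite{BBL04} distinguishes
clock values close to the end of a region, and it is the closest
precursor of our abstraction. We know of no earlier algorithm, exact or
approximate, for the values of unrestricted one-clock games.

Our method comes from the solution of average-time games by
Jurdzi\'nski and Trivedi~\cite{JT09}. They allow a state to lie on the
boundary of a region while the region is remembered. They then show that
payoffs are \emph{simple functions}, which are monotone in the delay.
Hence only extreme delays matter, and a finite game remains. Forejt et
al.~\cite{FKNT16} carried this method over to discrete probabilistic
branching.

\noindent{\bf Our Contributions.}
We carry the method over to random delays. The obstacle is that a
transition may have a probability that vanishes at the boundary, while a
player can attempt it infinitely often. We show that a graph with an inner
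copy and a boundary copy of each region nevertheless decides the
qualitative problems, in polynomial time. For the values, the rate at
which probabilities vanish matters as well. We replace simple functions
by polynomials in the distance to the boundary. These are monotone near
the boundary, so extreme delays suffice there, and we obtain computable
expansions of the value functions. The expansions yield finite
certificates for upper bounds, and thus an approximation algorithm. We do
not bound the running time of that algorithm, and we do not decide
whether the value equals a given positive number.

\noindent{\bf Organisation of the Paper.}
Section~\ref{s:finite} recalls finite stochastic games.
Section~\ref{s:games} defines stochastic timed games and states the
results. Section~\ref{s:abs} introduces the region game and the boundary
graph. Section~\ref{s:strat} turns the boundary graph into strategies,
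and Section~\ref{s:values} studies values. Section~\ref{s:complexity}
assembles the algorithms. Two analytic proofs are in the appendices.

\noindent{\bf Notations.}
We write $t^+=\max(t,0)$ and $t^-=\max(-t,0)$. Functions are compared
pointwise. A formal power series is \emph{positive} (\emph{negative}) if
its first non-zero coefficient is. A property is \emph{semi-decidable} if
some algorithm halts exactly on the inputs that have it.

\section{Finite Stochastic Games}
\label{s:finite}

A finite stochastic game is played on a finite graph. Some vertices are
terminal, and the others belong to Max, to Min or to chance, which follows
a fixed distribution at each of its vertices. A play that ends in a
terminal~$t$ pays $f(t)$ to Max. An infinite play pays a number
$f(\bot)\le\min_t f(t)$.

\begin{theorem}[\cite{Con92,Con93}]
\label{t:finite}
A finite stochastic game has a value at every vertex, and value iteration
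started from the constant $f(\bot)$ converges to it. If the probabilities
and payoffs are rational, then the values are rational and computable.
\end{theorem}

The \emph{attractor} of a set $T$ is the least set $A\supseteq T$ that
contains every vertex of Max or chance with some successor in $A$, and
every vertex of Min with all its successors in $A$. It is computable in
polynomial time. The \emph{rank} of a vertex of $A$ is the stage at which
it is added. Outside $A$, the vertices of Max and chance have all their
successors outside $A$, and those of Min have at least one.

\section{Stochastic Timed Games}
\label{s:games}

\subsection{One-Clock Stochastic Timed Automata}

An automaton has finitely many \emph{locations}, each belonging to Max, to
Min or to chance. One location is initial and some are targets. An
\emph{edge} has a source, a destination and a \emph{guard}, and it may
reset the clock. A guard is an interval with endpoints in
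$\Nat\cup\{\infty\}$, written in binary. A location of a player may be
declared \emph{urgent}. A chance location $\ell$ has positive rational
\emph{weights} on its edges and a rational \emph{rate}
$\lambda_\ell\ge0$. The rate must be positive if one of these edges has an
unbounded guard.

In a state $(\ell,x)$, let $I$ be the set of $y\ge x$ that satisfy the
guard of some edge of $\ell$; if $\ell$ is urgent, we also require $y=x$.
If $I$ is empty, the play stops. Otherwise a value $y\in I$ and an edge
enabled at $y$ are selected. The play moves to the destination of the
edge, with clock value $0$ if the edge resets the clock and $y$ if it does
not.

A player makes the selection freely. Chance draws $y$ with density
proportional to $e^{-\lambda_\ell y}$ on $I$, or uniformly if $I$ is
finite. It then draws an enabled edge with probability proportional to its
weight. Thus the usual uniform and exponential delays are both covered.

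\subsection{Strategies}

A strategy is a Borel map from finite histories to distributions on legal
moves. For strategies $\mu$ of Min and $\chi$ of Max, let $\PR(\mu,\chi)$
be the probability of visiting a target from the initial location with
clock value~$0$.

\subsection{Value of a Stochastic Timed Game}

The game is \emph{determined} if
$\inf_\mu\sup_\chi\PR(\mu,\chi)=\sup_\chi\inf_\mu\PR(\mu,\chi)$. This
number is then its \emph{value} $\VAL$. Our results are as follows.

\begin{theorem}[Qualitative problems]
\label{t:qual}
In every one-clock stochastic timed game:
\begin{enumerate}
\item either some $\chi$ has $\PR(\mu,\chi)>0$ for all $\mu$, or some
  $\mu$ has $\PR(\mu,\chi)=0$ for all $\chi$;
\item either some $\chi$ has $\PR(\mu,\chi)=1$ for all $\mu$, or some
  $\mu$ has $\PR(\mu,\chi)<1$ for all $\chi$.
\end{enumerate}
In both cases, deciding which alternative holds is PTIME-complete. So is
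deciding whether $\VAL>0$.
\end{theorem}

\begin{theorem}[Values]
\label{t:quant}
One-clock stochastic timed games are determined. Given a game and a
rational $\varepsilon>0$, one can compute a rational number within
$\varepsilon$ of $\VAL$.
\end{theorem}

\begin{example}
\label{e:min}
Min chooses $x\in(0,1)$, and then chance draws $y$ uniformly from $[x,2]$.
If $y<1$, the target is reached. Otherwise the clock is reset and the
round is repeated. On regions this looks like a win for Max with
probability~$1$. But if Min chooses $x=1-\delta2^{-k}$ in round $k$, then
the target is reached with probability at most $\delta$. The value is~$0$.
\end{example}

\begin{example}
\label{e:max}
Give the choice of $x$ to Max. If $y<1$, let chance draw a further $y'$
uniformly from $[y,2]$, and let Max win if $y'\ge1$ and lose if $y'<1$.
For $d=1-x$, a round is won with probability of order $d$ and lost with
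probability of order $d^2$. The value is $1$, although at the boundary
$d=0$ the rounds would repeat forever.
\end{example}

\section{Abstractions of Stochastic Timed Games}
\label{s:abs}

\subsection{Region Games}

A \emph{region game} has a finite set $N$ of nodes. Its states are the
pairs $(n,d)$ with $n\in N$ and $d\in(0,1]$. There is an absorbing target
node $\top$, and every other node is of one of four kinds.
\begin{itemize}
\item At a \emph{choice node}, its owner picks a successor $n'$, and the
  play moves to $(n',d)$.
\item A \emph{waiting node} has one successor $n'$. Its owner picks $s<1$
  with $0<s\le d$, and the play moves to $(n',s)$.
\item At a \emph{restart node}, chance draws $n'$ from a distribution
  $p_n$, and the play moves to $(n',1)$.
\item A \emph{delay node} has a rational distribution $p_n$, a rational
  $\lambda_n\ge0$ and a real $z_n\ge0$. If $z_n>0$, the node is
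  \emph{leaky}, and it also has a restart node $\EXIT(n)$. Put
  $m_n(d)=\int_0^d e^{\lambda_ns}\,ds$. With probability
  $z_n/(m_n(d)+z_n)$ the play moves to $(\EXIT(n),1)$. Otherwise it
  \emph{stays}: it moves to $(n',s)$, where $n'$ is drawn from $p_n$ and,
  independently, $s$ has density $e^{\lambda_ns}/m_n(d)$ on $(0,d)$.
\end{itemize}
The successors of a restart or delay node are the nodes in the support of
$p_n$, together with $\EXIT(n)$ if it exists. Each of them has positive
probability for every $d$. Play begins at a restart node $r_0$.

Let $q$ be a common denominator of the rates of the automaton, and let
$\Kk=\Rat(e^{1/q})$. Since $e$ is transcendental and computable,
arithmetic and comparison in $\Kk$ are effective.

\begin{proposition}
\label{p:region}
Every one-clock stochastic timed game can be turned effectively into a
region game in which each player can guarantee the same probabilities.
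The numbers $z_n$ and $p_n(n')$ lie in $\Kk$. The graph of the region
game and the set of leaky nodes are computable in polynomial time.
\end{proposition}

\begin{proof}
As in~\cite{LMS04}, let $0=c_0<\dots<c_h$ consist of $0$ and the finite
endpoints of guards. The regions are the points $c_i$, the \emph{intervals}
$(c_i,c_{i+1})$, and the tail $(c_h,\infty)$. A clock value $x$ in an
interval $(a,b)$ is represented by $d=(b-x)/(b-a)$. In the other regions
$d$ is ignored; within the tail, the clock value affects neither the
available edges nor their probabilities.

There is a node $[\ell,R]$ for every location $\ell$ and region $R$. It is
$\top$ if $\ell$ is a target, and otherwise a losing sink if no move
exists. The \emph{outcome} in $R$ of an edge to $\ell'$ is $[\ell',R]$ if
the edge keeps the clock, and a restart node leading to $[\ell',\{0\}]$ if
it resets the clock.

A move of a player is split into steps. At the choice node $[\ell,R]$, the
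player picks the region $R'$ in which to take an edge. If $R'\ne R$, a
restart node follows. If $R'$ is an interval and $\ell$ is not urgent, a
waiting node follows. Finally, a choice node leads to the outcomes of the
edges enabled in~$R'$.

Let $\ell$ belong to chance. If $R=(a,b)$ is an interval in which an edge
is enabled, then $n=[\ell,R]$ is a delay node with
\[
\lambda_n=(b-a)\lambda_\ell,\qquad
z_n=\frac{1}{b-a}\int_{I\cap[b,\infty)}e^{-\lambda_\ell(y-b)}\,dy ,
\]
and $p_n$ is the weighted distribution on outcomes in $R$. The
substitution $s=(b-y)/(b-a)$ shows that this is the correct law. In the
remaining cases $[\ell,R]$ is a restart node. Such a node draws the region
$R'$ in which the edge is taken, and $\EXIT(n)$ does the same conditionally
on $R'\neq R$. These laws do not depend on $x\in R$, because the density
is proportional to $e^{-\lambda_\ell y}$. If $R'$ is an interval, the next
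node is a copy of $[\ell,R']$ with $z=0$. Otherwise the restart node also
draws the edge and leads to its outcome.

The node $r_0$ leads to the initial location in region $\{0\}$. Moves and
probabilities in the two games correspond step by step. \qed
\end{proof}

From now on we work in the region game. Fix a rational $\Lambda\ge1$ with
$\Lambda\ge e^{\lambda_n}/z_n$ for all leaky $n$. At a leaky node the play
stays with probability at most $\Lambda d$.

\subsection{Boundary Graphs}

\begin{definition}[Boundary Graph]
The \emph{boundary graph} has vertices $\langle n,i\rangle$, where
$n\in N$ and the \emph{flag} $i$ is $0$ or $1$. The vertex belongs to the
owner of $n$. With $n'$ ranging over the successors of $n$, its edges
lead:
\begin{itemize}
\item to $\langle n',i\rangle$, if $n$ is a choice node or a waiting node
  of Max;
\item to $\langle n',0\rangle$, if $n$ is a waiting node of Min;
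\item to $\langle n',1\rangle$, if $n$ is a restart node;
\item to $\langle n',i\rangle$, if $n$ is a delay node, except that for
  leaky $n$ the only edge from $\langle n,0\rangle$ leads to
  $\langle\EXIT(n),0\rangle$.
\end{itemize}
\end{definition}

Flag $0$ stands for the boundary $d=0$, and flag $1$ for the inside of the
region. Thus Min always waits until the boundary, and Max never does.

A set $Y\ni\top$ of nodes is \emph{closed} if each node of Max in $Y$ has
a successor in $Y$, and each other node in $Y$ has all its successors in
$Y$. For closed $Y$, let $A(Y)$ be the attractor of $\{\top\}\times\{0,1\}$
in the subgraph induced by $Y\times\{0,1\}$.

\begin{lemma}
\label{l:flags}
If $Y$ is closed and $Y\times\{1\}\subseteq A(Y)$, then
$Y\times\{0\}\subseteq A(Y)$.
\end{lemma}

\begin{proof}
We use induction on the rank of $\langle n,1\rangle$; the case $n=\top$ is
trivial. If $n$ is a restart node or a waiting node of Min, then its two
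copies have the same successors. If $n$ is leaky, then $\EXIT(n)$ is a
restart node in $Y$. Both its copies are therefore in $A(Y)$, and so is
$\langle n,0\rangle$. In the remaining cases the edges preserve the flag.
Apply the induction hypothesis to the successors of lower rank that put
$\langle n,1\rangle$ into $A(Y)$. \qed
\end{proof}

\section{Strategies in Region Games}
\label{s:strat}

Given an initial flag, a play has a \emph{shadow}: the path of the
boundary graph through the same nodes. The shadow is defined until the
first \emph{slip}, by which we mean a stay at a leaky node while the flag
is~$0$.

\subsection{Boundary Strategies of Min}

\begin{lemma}
\label{l:min}
Let $Y$ be closed, let $n\in Y$ with $\langle n,1\rangle\notin A(Y)$, and
let $\delta>0$. From every state $(n,d)$, Min can ensure that the
probability of reaching $\top$ without first leaving $Y$ is at most
$\Lambda\delta$.
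\end{lemma}

\begin{proof}
Start the shadow with flag $1$. At her choice nodes Min keeps it outside
$A(Y)$. In her $k$-th waiting move she picks $s=\min(d/2,\delta2^{-k})$.
As long as the play is in $Y$ and has not slipped, the shadow remains
outside $A(Y)$, so $\top$ is not reached.

The flag becomes $0$ only through a waiting move of Min. So if the flag is
$0$ at a leaky node, and Min has waited $k$ times, then $k\ge1$ and
$d\le\delta2^{-k}$. The play slips there with probability at most
$\Lambda\delta2^{-k}$. If it does not slip, it passes through a restart
node, and the flag returns to $1$. Hence there is at most one opportunity
for a first slip for each $k$. Summing over $k$ gives the bound. \qed
\end{proof}

\subsection{Attractor Strategies of Max}

\begin{lemma}
\label{l:max}
Let $Y$ be closed. There is $\pi>0$ with the following property. Suppose
that $\langle n,0\rangle\in A(Y)$, or that $\langle n,1\rangle\in A(Y)$
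and $d=1$. Then from $(n,d)$ Max can keep the play in $Y$ and reach $\top$
within $2|N|$ steps with probability at least $\pi$.
\end{lemma}

\begin{proof}
Start the shadow at the given vertex. Max picks successors of lower rank,
and at his waiting nodes he picks $s=d/2$. For each chance vertex of
$A(Y)$, designate a successor of lower rank. Call a chance step
\emph{good} if it follows the designated edge without slipping and, in
case it is a stay with flag $1$, has $s\ge d/2$. If all chance steps are
good, then the rank falls at every step, and $\top$ is reached within
$2|N|$ steps. After a step that is not good, Max just keeps the play
in~$Y$.

It remains to bound the probability of a good step from below. At a
restart node, and at a non-leaky delay node with flag $0$, it is a fixed
positive number. An exit has probability at least
$z_n/(e^{\lambda_n}+z_n)$. Finally, consider a stay with flag $1$. The
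flag has been $1$ since a moment at which $d=1$, and each later step has
at most halved $d$. Hence $d\ge2^{-2|N|}$. The step is good with
probability at least $p_n(n')\,(d/2)/(e^{\lambda_n}+z_n)$, where $n'$ is
the designated node. \qed
\end{proof}

\subsection{Almost-Sure Reachability}

We use the familiar nested iteration for almost-sure
reachability~\cite{dAHK07}, with the inner attractor taken in the boundary
graph. Start with $Y=N$ and repeat the following. Let
$U=\{n\in Y:\langle n,1\rangle\notin A(Y)\}$. If $U$ is empty, stop.
Otherwise replace $Y$ by the largest closed subset of $Y\setminus U$. Let
$Y^*$ be the final set.

\begin{proposition}
\label{p:as}
From every state with node in $Y^*$, Max can reach $\top$ with
probability~$1$. From every other state, Min has a strategy that avoids
$\top$ with positive probability against every strategy of Max.
\end{proposition}

\begin{proof}
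By Lemma~\ref{l:flags}, $\langle n,0\rangle\in A(Y^*)$ for all $n\in Y^*$.
Max restarts the strategy of Lemma~\ref{l:max} every $2|N|$ steps. Each
trial succeeds with conditional probability at least $\pi$, so some trial
succeeds almost surely.

For Min we use induction on the order in which nodes are removed. From a
node of $U$, she plays as in Lemma~\ref{l:min} with
$\delta=1/(2\Lambda)$. If the play leaves $Y$, she switches to the
strategy given by induction. With probability at least $1/2$, the play
either never reaches $\top$ or leaves $Y$ before doing so. In the latter
case it avoids $\top$ with positive conditional probability. Altogether it
avoids $\top$ with positive probability.

The largest closed subset is obtained by removing further nodes one at a
time. Each of them is a node of Max with all its successors already
removed, or a node of Min or chance with some successor already removed.
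In either case Min reaches a previously removed node in one step with
positive probability. \qed
\end{proof}

\section{Values of Region Games}
\label{s:values}

\subsection{Determinacy}

For a bounded Borel function $X$ on states, define $\Bb X$ as follows. At
$\top$ it is~$1$. At a choice node it is the maximum or minimum of
$X(n',d)$ over the successors, according to the owner. At a waiting node
it is the supremum or infimum of $X(n',s)$ over $0<s\le d$. At a restart
or delay node it is the expected value of $X$ after one step. The operator
$\Bb$ is monotone, and it does not increase distances in the supremum
norm. The next proposition is proved in Appendix~\ref{a:lip}.

\begin{proposition}
\label{p:lip}
Suppose that $X$ takes values in an interval of length $\omega$ and is
$\omega\Lambda$-Lipschitz in $d$. Then $\Bb X$ is
$\omega\Lambda$-Lipschitz in $d$.
\end{proposition}

The functions $v_j=\Bb^j0$ therefore form an increasing sequence of
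$\Lambda$-Lipschitz functions with values in $[0,1]$. They converge
uniformly to a function $v$ with $\Bb v=v$. We write $v(r)$ for its
constant value at a restart node $r$.

\begin{proposition}
\label{p:det}
The region game is determined, and $\VAL=v(r_0)$.
\end{proposition}

\begin{proof}
By continuity, a waiting move within any prescribed distance of the
optimum can be found among the rationals in $(0,d)$. Taking the first one
in a fixed enumeration gives a legal Borel choice.

Let $\varepsilon>0$. For $j$ steps, Max makes moves that are within
$\varepsilon/j$ of the optimum for $v_{j-1},\dots,v_0$ in turn. This
guarantees probability at least $v_j(r_0)-\varepsilon$. Min makes her move
in step $i$ within $\varepsilon2^{-i}$ of the optimum for $v$. Then the
value of $v$ after $i$ steps, plus $\varepsilon2^{-i}$, is a non-negative
supermartingale. As $v=1$ at $\top$, the target is reached with
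probability at most $v(r_0)+\varepsilon$. \qed
\end{proof}

\subsection{Games Between Restarts}

The numbers $v_j(r_0)$ are computable lower bounds. To find upper bounds
we cut the game at its restart nodes, in the manner of Everett's recursive
games~\cite{Eve57}.

Call $\top$ and the restart nodes \emph{terminal}. A \emph{payoff} $f$
assigns a real number to each terminal node and to the symbol $\bot$, with
$f(\bot)$ least. Let $\Bb_f$ agree with $\Bb$ at non-terminal nodes and
return $f(n)$ at each terminal node $n$. As above, the iterates of $\Bb_f$
from the constant $f(\bot)$ converge uniformly to a Lipschitz fixed point
$W^f$. Induction on the iterates gives the following facts.
\begin{itemize}
\item If $X\ge f(\bot)$ and $\Bb_fX\le X$, then $W^f\le X$.
\item $W^f$ is monotone in $f$, and
  $W^{\alpha f+\beta}=\alpha W^f+\beta$ for $\alpha>0$.
\end{itemize}

Let $w^f(n)=\lim_{d\to0}W^f(n,d)$. At $d=0$, waiting has no effect, a
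non-leaky delay node draws from $p_n$, and a leaky node exits. So the
limits of the iterates at $0$ perform value iteration in a finite
stochastic game, played on the vertices of the boundary graph with
flag~$0$. By uniform convergence and Theorem~\ref{t:finite}, $w^f$ is the
value of that game. In particular, it is rational and computable when $f$
is rational.

For a restart node $r$ put $\Phi_r(f)=\sum_n p_r(n)\,W^f(n,1)$. We regard
$v$ as a payoff, with $v(\top)=1$ and $v(\bot)=0$.

\begin{lemma}
\label{l:phi}
We have $\Phi_r(v)\le v(r)$ for all restart nodes $r$. If $u$ is a payoff
with $u(\top)=1$, $u(\bot)=0$ and $\Phi_r(u)\le u(r)$ for all $r$, then
$v(r)\le u(r)$ for all $r$.
\end{lemma}

\begin{proof}
The function $v$ is fixed by $\Bb_v$, so $W^v\le v$, which gives the first
claim. The hypothesis of the second says that $\Bb W^u\le W^u$. As
$W^u\ge0$, it follows that $v_j\le W^u$ for all $j$. \qed
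\end{proof}

The inequalities $\Phi_r(u)\le u(r)$ may be forced to hold with equality,
because Max may be able to return to $r$ with probability close to~$1$.
They cannot then be verified by numerical approximation.
Example~\ref{e:max} shows that the boundary values $w^f$ do not settle them
either. We need more precise information near the boundary.

\subsection{Expansions at the Boundary}

The following proposition is proved in Appendix~\ref{a:exp}.

\begin{proposition}
\label{p:exp}
For every payoff $f$ and node $n$ there is a formal power series
$\hW^f(n)$ in $d$ with the following property. For each $k$ there are
$C,d_0>0$ such that, on $(0,d_0]$, the function $W^f(n,d)$ differs from the
terms of $\hW^f(n)$ of degree less than $k$ by at most $Cd^k$.

If $f$ is rational, then the coefficients lie in $\Kk$, and they can be
computed together with $C$ and $d_0$. Moreover, $W^f$ can be computed to
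any precision in the supremum norm.
\end{proposition}

If $\hW^f(n)$ is positive, then $W^f(n,d)\ge cd^k$ near $0$ for some $c>0$
and some~$k$; the negative case is symmetric. Consequently, inequalities
between these functions pass to their series.

\subsection{Certificates for Upper Bounds}

Fix a rational payoff $f$ with $f(\bot)\le0$. A \emph{box} is a pair
$(n,J)$, where $J\subseteq(0,1]$ is an interval with rational endpoints. We
identify it with the set of states $\{n\}\times J$.

\begin{definition}[Certificate]
A \emph{certificate} is a finite set of boxes, with union $S$, in which
each box $(n,J)$ satisfies one of these conditions.
\begin{enumerate}
\item[(a)] $W^f(n,\cdot)<0$ on the closure of $J$ in $(0,1]$ and, if
  $\inf J=0$, the series $\hW^f(n)$ is negative.
\item[(b)] $n$ is a waiting node of Min whose successor $n'$ has
  $w^f(n')\le0$.
\item[(c)] $n$ is terminal and $f(n)\le0$.
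\item[(d)] $n$ is not terminal, and for every $d\in J$ the moves from
  $(n,d)$ lead into $S$: at least one move if $n$ belongs to Min, and all
  moves otherwise. Here waiting ranges over $(0,d]$, as in $\Bb$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{l:sound}
Being a certificate is semi-decidable. If $S$ is the union of a
certificate, then $W^f\le0$ on $S$.
\end{lemma}

\begin{proof}
Conditions (b) and (c) are decidable, and (d) amounts to comparing
rational endpoints. On a compact subinterval of $(0,1]$, condition (a) is
semi-decidable by approximating $W^f$. If $\inf J=0$, we first search for
a leading coefficient of $\hW^f(n)$. If it is negative,
Proposition~\ref{p:exp} gives an explicit interval $(0,d_1]$ on which
$W^f(n,\cdot)<0$, and what remains is compact.

Let $X=\min(W^f,0)$ on $S$, and $X=W^f$ elsewhere. Then
$f(\bot)\le X\le W^f$, so $\Bb_fX\le W^f$. On boxes of kinds (a), (b) and
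(c) we have $W^f\le0$, and hence $X=W^f$. On boxes of kind (d) we have
$\Bb_fX\le0$. Thus $\Bb_fX\le X$ everywhere, and so $W^f\le X$. \qed
\end{proof}

We next show that a certificate exists whenever the inequality survives a
slight increase of the positive payoffs. Let $0<\gamma<1$ and
$g=f^+/\gamma-f^-$. Since $f\le g$ and $f\le\gamma g$, we have
$W^f\le\min(W^g,\gamma W^g)$. Therefore
\begin{equation}
\label{e:slack}
(1-\gamma)\,(W^g)^+\ \le\ W^g-W^f .
\end{equation}
This rules out exact cancellation between positive and negative values in
an average. For any expectation $\Ee$ over states,
\begin{equation}
\label{e:dich}
\Ee W^g\le0\quad\text{implies}\quad
\Ee W^f<0\ \text{ or }\ \Ee(W^g)^+=0 .
\end{equation}

\begin{lemma}
\label{l:complete}
There is a certificate for $f$ whose union contains every state at which
$W^g\le0$.
\end{lemma}

\begin{proof}
For $x\in(0,1]$ let $N_x=\{n:W^g(n,x)\le0\}$. Let $N_0$ be the set of $n$
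for which $\hW^g(n)$ is not positive. By continuity and
Proposition~\ref{p:exp}, each $x\in[0,1]$ lies in an interval $O_x$ that is
open in $[0,1]$, has rational endpoints, and satisfies the following, where
$J_x=O_x\setminus\{0\}$.
\begin{enumerate}
\item[(i)] $N_y\subseteq N_x$ for all $y\in J_x$.
\item[(ii)] The box $(n,J_x)$ satisfies (a) if $x>0$ and $W^f(n,x)<0$, or
  if $x=0$ and $\hW^f(n)$ is negative.
\end{enumerate}
Finitely many $O_x$ cover $[0,1]$. For these $x$, take all the boxes
$(n,J_x)$ with $n\in N_x$. By (i), their union $S$ contains every state at
which $W^g\le0$. We check each box $(n,J_x)$.

\emph{Terminal nodes.} Here $f(n)\le g(n)\le0$, so (c) holds.

\emph{Choice nodes.} If $n$ belongs to Max, all its successors are in
$N_x$. If $n$ belongs to Min, at least one is. For $x=0$ the latter holds
because a minimum of finitely many functions with positive series has a
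positive series. So (d) holds.

\emph{Waiting nodes of Max.} The successor $n'$ satisfies
\begin{equation}
\label{e:down}
n'\in N_x\quad\text{and}\quad W^g(n',s)\le0\ \text{ for all }0<s\le x .
\end{equation}
Let $y\in J_x$ and $0<s\le y$. Either $s\le x$ or $s\in J_x$, and in both
cases $(n',s)\in S$ by \eqref{e:down}. So (d) holds.

\emph{Waiting nodes of Min.} If $w^g(n')\le0$, then (b) holds, since
$w^f\le w^g$. Otherwise $w^g(n)=w^g(n')>0$, so $x>0$, and
$W^g(n',s)\le0$ for some $s\in(0,x]$. Let $y\in J_x$. If $s\le y$, then
Min can move to $(n',s)\in S$. If $s>y$, then $s\in J_x$, so $n'\in N_x$
by (i), and Min can move to $(n',y)\in S$. So (d) holds.

\emph{Delay nodes.} Suppose that (a) fails. We show that \eqref{e:down}
holds for all $n'$ in the support of $p_n$, and that $g(\EXIT(n))\le0$ if
$n$ is leaky. Then (d) follows as for waiting nodes of Max. Let $\Ee_d$ be
the expectation after one step from $(n,d)$.

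If $x>0$, then $\Ee_xW^f\ge0$ by (ii), while $\Ee_xW^g\le0$. By
\eqref{e:dich}, $\Ee_x(W^g)^+=0$. The claim follows because $W^g$ is
continuous and the density of a stay is positive on $(0,x)$.

If $x=0$, then $0\le\hW^f(n)\le\hW^g(n)\le0$, so both series are zero. By
\eqref{e:slack}, $\Ee_d(W^g)^+=O(d^k)$ for every $k$. If
$g(\EXIT(n))>0$, this expectation would be bounded away from zero. If some
$n'$ in the support of $p_n$ had a positive series $\hW^g(n')$, with
leading term of degree $j$, the expectation would be at least $cd^{j+1}$
near $0$, for some $c>0$. Both are impossible, which proves the claim.
\qed
\end{proof}

\begin{proposition}
\label{p:test}
There is a procedure that takes a restart node $r$ and a rational payoff
$f$ with $f(\bot)\le0$, and behaves as follows. If it halts, then
$\Phi_r(f)\le0$. If $\Phi_r(f^+/\gamma-f^-)\le0$ for some
$\gamma\in(0,1)$, then it halts.
\end{proposition}

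\begin{proof}
Run two searches in parallel. The first approximates $\Phi_r(f)$ and halts
on finding it negative. The second looks for a certificate that covers
$(n,1)$ for all successors $n$ of $r$. By Lemma~\ref{l:sound}, halting
implies $\Phi_r(f)\le0$.

Suppose that $\Phi_r(g)\le0$ for $g=f^+/\gamma-f^-$. By \eqref{e:dich},
either $\Phi_r(f)<0$, or $W^g(n,1)\le0$ for all successors $n$ of $r$. In
the first case the first search halts. In the second case the second
search halts, by Lemma~\ref{l:complete}. \qed
\end{proof}

\section{Complexity and Computability}
\label{s:complexity}

\begin{proof}[of Theorem~\ref{t:qual}]
Pass to the region game by Proposition~\ref{p:region}. For the first item,
compute the attractor of $\top$ in the graph of nodes. Inside it, Max
decreases the rank with positive probability at every step, and so reaches
$\top$ with positive probability. Outside it, Min keeps the play outside
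forever.

The second item is Proposition~\ref{p:as}. The set $Y^*$ is found in at
most $|N|$ rounds, each of which takes polynomial time and uses only the
boundary graph.

The set $N$ is closed. By Lemmas~\ref{l:min} and~\ref{l:max}, $\VAL>0$ if
and only if $\langle r_0,1\rangle\in A(N)$.

Without chance locations and guards, all three problems become alternating
graph reachability, which is PTIME-hard~\cite{Imm81}. \qed
\end{proof}

In the last proof we create the slack that Proposition~\ref{p:test} needs
by distorting the values concavely. This is akin to the stability of
values under relative perturbations of transition
probabilities~\cite{Sol03}.

\begin{proof}[of Theorem~\ref{t:quant}]
Determinacy is Proposition~\ref{p:det}. The numbers $v_j(r_0)$ increase to
$\VAL$. They can be computed to any precision, since they arise from
finitely many maxima, minima and integrals of functions with a known
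Lipschitz constant.

In parallel, enumerate the rational payoffs $u$ with values in $[0,1]$,
$u(\top)=1$ and $u(\bot)=0$. For each restart node $r$, run the procedure
of Proposition~\ref{p:test} on $r$ and $f=u-u(r)$. Accept $u$ if all these
runs halt. For an accepted $u$ we have $\Phi_r(u)\le u(r)$ for all $r$,
and so $\VAL\le u(r_0)$ by Lemma~\ref{l:phi}. We stop when the best upper
and lower bounds are within $\varepsilon$. It remains to show that for
every $\eta\in(0,1)$ some accepted $u$ has $u(r_0)\le\VAL+\eta$.

Let $0=\theta_0<\dots<\theta_h=1$ be the values taken by the payoff $v$.
Choose a function $\psi$ on $[0,1]$ with the following properties.
\begin{itemize}
\item It is affine between consecutive $\theta_i$, and its slopes are
  positive and strictly decreasing.
\item $\psi(0)=0$ and $\psi(1)=1$.
\item Each $\psi(\theta_i)$ is rational and at most $\theta_i+\eta$.
\end{itemize}
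Such a function is obtained by interpolating $t+\eta t(1-t)$ at the
$\theta_i$ and perturbing the interior values slightly. Put
$u=\psi\circ v$.

Fix $r$, and let $\alpha>\beta>0$ be the slopes of $\psi$ to the left and
to the right of $v(r)$. If $v(r)$ is $0$ or $1$, choose the missing slope
so that $\alpha=2\beta$. By concavity, $f=u-u(r)$ satisfies
$f\le\beta\,(v-v(r))$ where $v\ge v(r)$, and $f\le\alpha\,(v-v(r))$ where
$v\le v(r)$. With $\gamma=\beta/\alpha$ we get
$f^+/\gamma-f^-\le\alpha\,(v-v(r))$. By Lemma~\ref{l:phi},
\[
\Phi_r(f^+/\gamma-f^-)\ \le\ \alpha\,\bigl(\Phi_r(v)-v(r)\bigr)\ \le\ 0 .
\]
So the run for $r$ halts. Hence $u$ is accepted, and
$u(r_0)\le\VAL+\eta$. \qed
\end{proof}

\appendix

\section{Proof of Proposition~\ref{p:lip}}
\label{a:lip}

\begin{proof}
Maxima, minima, and suprema and infima over $(0,d]$ preserve Lipschitz
constants. At $\top$ and at restart nodes $\Bb X$ is constant. Consider a
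delay node $n$, and drop the subscript from $\lambda_n$, $z_n$ and $m_n$.
Put $G(s)=\sum_{n'}p_n(n')X(n',s)$ and $H(d)=\Bb X(n,d)$. Differentiation
gives
\[
H'(d)=\frac{e^{\lambda d}\,\bigl(G(d)-H(d)\bigr)}{m(d)+z}.
\]
If $z>0$, then $|H'|\le\omega e^{\lambda}/z\le\omega\Lambda$.

Let $z=0$. Then $H(d)$ is an average of $G$ over $(0,d)$, so
\[
|G(d)-H(d)|\ \le\ \frac{\omega\Lambda}{m(d)}\int_0^d(d-s)e^{\lambda s}\,ds
\ =\ \frac{\omega\Lambda}{m(d)}\int_0^d m(s)\,ds .
\]
The function $m(s)e^{-\lambda s}=\int_0^se^{-\lambda t}\,dt$ is
increasing. Hence $m(s)\le e^{\lambda s}m(d)e^{-\lambda d}$ for $s\le d$,
and the last integral is at most $m(d)^2e^{-\lambda d}$. Again
$|H'|\le\omega\Lambda$. \qed
\end{proof}

\section{Proof of Proposition~\ref{p:exp}}
\label{a:exp}

Fix $f$, and write $W=W^f$ and $w=w^f$. We separate the moves of the
players from those of chance. Let $X$ assign a bounded Borel function of
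$d$ to each delay node. Define functions $Y_0\le Y_1\le\cdots$ on all
states as follows. Every $Y_j$ equals $f$ at terminal nodes and
$\max(X,f(\bot))$ at delay nodes. At choice and waiting nodes,
$Y_0=f(\bot)$ and $Y_{j+1}=\Bb_fY_j$. Let $\Dd X=\lim_jY_j$, and let
$\Psi X$ be the restriction of $\Bb_f\Dd X$ to delay nodes.

If $X$ is the restriction of $W$, then by induction $Y_j$ lies between the
$j$-th iterate of $\Bb_f$ and $W$. Hence $\Dd W=W$ and $\Psi W=W$. Fix a
rational $\rho<1$ with $\rho\ge1-e^{-\lambda_n}/4$ for all delay
nodes~$n$.

\begin{lemma}
\label{l:contr}
Suppose that $|X-X'|\le cd^k$ on $(0,d_0]$, where $k\ge0$. Then on that
interval $|\Dd X-\Dd X'|\le cd^k$ and $|\Psi X-\Psi X'|\le cd^k$. If
$k\ge1$, then moreover $|\Psi X-\Psi X'|\le\rho cd^k$.
\end{lemma}

\begin{proof}
The moves of the players never increase $d$, so the first bound holds for
each $Y_j$ by induction. The second follows by averaging. A stay has
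$s\le d/2$ with conditional probability at least $e^{-\lambda_n}/2$. So
the conditional mean of $s$ is at most $\rho d$, and that of $s^k$ is at
most $\rho d^k$ for $k\ge1$. An exit contributes nothing to the
difference. \qed
\end{proof}

The next lemma says that, against polynomial payoffs near the boundary, a
player should either not wait at all or wait until the boundary.
Polynomials play here the part that simple functions play in~\cite{JT09}.

\begin{lemma}
\label{l:poly}
Let $X$ consist of polynomials. Let $\Pp$ be the finite set made up of
these polynomials, their values at $0$, and the values of $f$. There is
$d_0>0$ such that, on $(0,d_0]$, each function $\Dd X(n,\cdot)$ coincides
with a member of $\Pp$. If $f$ is rational and the coefficients of $X$ lie
in $\Kk$, then $d_0$ and these members are computable.
\end{lemma}

\begin{proof}
Choose $d_0$ so that, on $(0,d_0]$, the members of $\Pp$ are monotone and
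linearly ordered. The maximum or minimum of two members is then a member.
For $P\in\Pp$, the supremum or infimum of $P$ over $(0,d]$ is $P(d)$ for
all $d\le d_0$, or $P(0)$ for all $d\le d_0$. So every $Y_j$ consists of
members of $\Pp$, and the increasing sequence $(Y_j)$ becomes constant.
Each step only compares coefficients, and a suitable $d_0$ is given by the
usual root bounds. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{p:exp}]
We determine the coefficients one degree at a time, as is done for
Blackwell optimality~\cite{Bla62}. It suffices to treat delay nodes. The
other nodes then follow from $W=\Dd W$ and Lemmas~\ref{l:contr}
and~\ref{l:poly}.

For $k=1$ we have $|W-w|\le\omega\Lambda d$, where
$\omega=\max f-f(\bot)$. Suppose that $W=P+O(d^k)$, where $k\ge1$ and $P$
is a vector of polynomials of degree less than $k$. For a real vector $a$
indexed by the delay nodes, put $Q_a=P+ad^k$.

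By Lemma~\ref{l:poly}, $\Dd Q_a$ is polynomial near $0$. So each component
of $\Psi Q_a$ has the form
\begin{equation}
\label{e:analytic}
\frac{\int_0^de^{\lambda_ns}G(s)\,ds+z_n\,f(\EXIT(n))}{m_n(d)+z_n}
\end{equation}
with $G$ a polynomial, where the exit term is absent if $z_n=0$. This
function is analytic at $0$: if $z_n=0$, then the denominator has a simple
zero there and the numerator vanishes. By Lemma~\ref{l:contr},
$\Psi Q_a=\Psi W+O(d^k)=P+O(d^k)$. Hence there is a vector $\Gamma(a)$ with
\[
\Psi Q_a=P+\Gamma(a)\,d^k+O(d^{k+1}).
\]
By Lemma~\ref{l:contr} again, $\Gamma$ contracts the supremum norm by the
factor $\rho$. Let $a$ be its unique fixed point, and put $Q=Q_a$.

On some interval $(0,d_0]$ we have $|\Psi Q-Q|\le Cd^{k+1}$ and
$|W-Q|\le C'd^k$. On that interval, for every $j$,
\[
|W-Q|\ \le\ |\Psi^jW-\Psi^jQ|+\sum_{i<j}|\Psi^{i+1}Q-\Psi^iQ|
\ \le\ \rho^jC'd^k+\frac{C}{1-\rho}\,d^{k+1},
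\]
where the terms are bounded by Lemma~\ref{l:contr}. Letting $j\to\infty$
gives $|W-Q|\le Cd^{k+1}/(1-\rho)$. This completes the induction.

Now let $f$ be rational. Then $w$ is rational and computable. Assume that
$P$ has been computed, with coefficients in $\Kk$. The members of $\Pp$
selected by $\Dd$ depend on finitely many linear comparisons between
entries of $a$ and elements of $\Kk$. For a fixed selection,
\eqref{e:analytic} shows that $\Gamma$ is affine with coefficients in
$\Kk$. So the equation $\Gamma(a)=a$ is a Boolean combination of linear
constraints over $\Kk$. It has exactly one real solution, which therefore
lies in $\Kk$ and can be found by enumeration. The constants $C$ and $d_0$
are computed from Lemma~\ref{l:poly} and from Taylor's theorem applied to
the explicit functions \eqref{e:analytic}.

Finally, Lemma~\ref{l:contr} gives $|W-\Psi^jw|\le\rho^j\omega\Lambda$ on
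$(0,1]$. To evaluate $\Psi^jw$, approximate each intermediate function by
a rational step function on cells $(i/h,(i+1)/h]$. For such an input, all
the $Y_j$ are step functions on the same cells, with values in a fixed
finite set. So $\Dd$ is computed in finitely many steps, and $\Psi$ is then
an explicit integral. By the case $k=0$ of Lemma~\ref{l:contr}, the
approximation errors are not amplified. Hence $W=\Dd W$ can be computed to
any precision. \qed
\end{proof}

\end{document}
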